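\documentclass[11pt,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage[a4paper,total={6in,8.6in}]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[round]{natbib}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{assumption}{Assumption}
\newtheorem{definition}{Definition}
\theoremstyle{remark}
\newtheorem{remark}{Remark}
\newcommand{\E}{\operatorname{E}}
\newcommand{\col}{\operatorname{col}}
\newcommand{\R}{\mathbb R}
\newcommand{\one}{\mathbf 1}

\title{Exact Sign-Flipping Inference for Fixed Effects\\ with Arbitrarily Many Outcomes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
With symmetric errors and known nuisance coefficients, the sign-flipping max-$T$ test controls the familywise error rate for any number $M$ of outcomes and adapts to their dependence. We show that both properties can be kept when the nuisance coefficients are unknown. Refitting the model on random halves of the $N$ clusters gives simultaneous confidence intervals that are valid in finite samples for every $M$ and every covariance. For a common design, their lengths satisfy an oracle inequality that needs no moment conditions and does not involve $M$. They are asymptotically as short as the oracle intervals for $\log M=o(N)$ in regular designs, including Gaussian designs with up to almost $N$ nuisance covariates. In stratified designs the limit is $\log M$ of the order of the stratum size, and we prove that no valid method can pass it. In contrast, the familywise error rate of the standardized sign-flipping score test can tend to one under Gaussian errors when $\log M=N^\vartheta$ with $1/2<\vartheta<1$.
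\end{abstract}

\section{Introduction}

Studies in neuroimaging and genomics record many outcomes on a moderate number of independent subjects. The usual aim is to find the outcomes affected by one covariate, adjusting for others and controlling the familywise error rate (FWER). The covariance within subjects and between outcomes is rarely known. The number $M$ of outcomes can exceed the number $N$ of subjects by orders of magnitude.

If the errors are symmetric and the nuisance coefficients are known, there is a classical solution. One flips the signs of whole clusters and applies the max-$T$ method \citep{westfall}. The level is guaranteed for every $M$, and the critical value is small when the outcomes are strongly dependent. We call this method the oracle.

In practice the nuisance coefficients are estimated and the guarantee is lost. \citet{af} propose \emph{clip}, which flips standardized clusterwise effective scores. They prove asymptotic validity for fixed $M$ and leave the case of growing $M$ open. Gaussian approximation reaches $\log M=o(N^{1/3})$ \citep{cckk26}. This is far from many applications: for $M=10^5$ and $N=100$, $\log M\approx11.5$ and $N^{1/3}\approx4.6$.

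We ask whether a feasible method can have both the finite-sample level and the power of the oracle when $M$ is arbitrary. Our method splits the clusters at random and fits the model in each half. Differences between the two fits give the critical value, and their averages give the centers of the intervals. We obtain three main results.
\begin{enumerate}
\item The intervals have simultaneous coverage at least $1-\alpha$ for every $N$, $M$, design and symmetric error law (Theorem~\ref{thm:exact}). The fit in each half may be a misspecified mixed model with estimated variance components. The corresponding statement for \emph{clip} fails, even asymptotically (Proposition~\ref{prop:clip}).
\item For a suitably calibrated linear fit, the intervals are contained in slightly enlarged oracle intervals (Theorem~\ref{thm:oracle}). This is our central result. The enlargement is explicit and holds for all symmetric error laws. The outcomes enter only through the mean $w$ of the oracle's max statistic. Apart from a logarithmic condition on single clusters, the loss vanishes when every set of $w^2$ clusters has small joint leverage.
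\item A leverage condition of this kind cannot be avoided. If some nuisance effect is confined to $k$ clusters, every valid method can be worse than the oracle by a factor of order $\sqrt{\log M/k}$, for errors with $w\le\sqrt k+2$ (Theorem~\ref{thm:lower}).
\end{enumerate}
Without symmetry, the method remains asymptotically valid for fixed $M$, and for bounded scores when $\log M=o(N^{1/3})$ (Proposition~\ref{prop:asym}).

\section{Related work}

Residual permutation and sign flipping are the standard ways of handling nuisance covariates in multivariate linear models \citep{winkler}. Sign-flipping score tests \citep{hemerik,desantis,af} and the wild cluster bootstrap \citep{mnw} allow a misspecified covariance, with asymptotic guarantees. For many outcomes, \citet{cckk22} bound the error of the Rademacher bootstrap of a mean by a multiple of $\{\log^3(MN)/N\}^{1/2}$ under symmetry. \citet{cckk26} obtain Gaussian approximation for $\log M=o(N^{1/3})$ with unrestricted covariance. Non-asymptotic results for resampled maxima are given by \citet{arlot} and \citet{zinovev}. They concern a mean vector, without nuisance regressors. \citet{mmb} prove asymptotic optimality of the Westfall--Young procedure under restrictions on the dependence.

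Several finite-sample tests are available for one outcome with nuisance regressors. Some estimate the coefficient in disjoint groups \citep{im,crs} or use contrasts that annihilate the nuisance design \citep{leibickel,halkiewicz}. \citet{pp} compute worst-case critical values under heteroskedasticity. The closest methods to ours augment the design with one transformed copy at a time. \citet{guan} obtains level $2\alpha$ in this way. \citet{www} obtain level $\alpha$ by taking a minimum over the augmentations, as in the jackknife-minmax of \citet{barber}, and \citet{gtw} give a sign-flipping version for multiway clustering.

The exchangeability argument behind Theorem~\ref{thm:exact} is that of \citet{www}. We adapt it to half-sample fits \citep[compare][]{hartigan}, which allows nonlinear estimators and yields simultaneous intervals. The main novelty lies in Theorems~\ref{thm:oracle} and~\ref{thm:lower}. We know of no earlier power guarantee for a finite-sample valid method with nuisance regressors that is uniform in the number of outcomes and in their joint law. Our weights are calibration weights in the sense of \citet{deville}. Their analysis uses a contraction argument from the theory of $\ell_1$ embeddings \citep{talagrand}.

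\section{Framework and assumptions}\label{sec:framework}

For cluster $j=1,\dots,N$ and outcome $l=1,\dots,M$, let
\begin{equation}\label{eq:model}
y_{jl}=x_{jl}\beta_l+Z_{jl}\gamma_l+\varepsilon_{jl}\in\R^{n_j}.
\end{equation}
The design is fixed, $\beta_l$ is the coefficient of interest, and $\gamma_l\in\R^q$ is a nuisance parameter. Any random effects are part of $\varepsilon_{jl}$. Dropping the index $j$ denotes stacking over clusters. We write $X_l=(x_l,Z_l)$ and $\theta_l=(\beta_l,\gamma_l^\top)^\top$. Let $E_j=(\varepsilon_{j1},\dots,\varepsilon_{jM})$ be the error matrix of cluster $j$.

\begin{assumption}\label{ass:sym}
For every $s\in\{-1,1\}^N$, $(s_1E_1,\dots,s_NE_N)$ has the same law as $(E_1,\dots,E_N)$.
\end{assumption}

Assumption~\ref{ass:sym} holds if the clusters are independent and each $E_j$ has the same law as $-E_j$. It covers all Gaussian mixed models with independent clusters, whatever the covariances, and it requires no moments.

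Theorem~\ref{thm:exact} needs nothing more. To study interval lengths, we take a common design $X_l=X=(x,Z)$ of full column rank and a fixed vector $a=(a_1^\top,\dots,a_N^\top)^\top$ with $a^\top X=e_1^\top=(1,0,\dots,0)$. The main example is generalized least squares (GLS) with a fixed block-diagonal working precision $W$, for which $a=WX(X^\top WX)^{-1}e_1$. The full-sample estimator is $\widehat\beta_l=a^\top y_l$. Put
\[
u_{jl}=a_j^\top y_{jl},\qquad \xi_{jl}=a_j^\top\varepsilon_{jl},\qquad D_j=X_j^\top a_j,
\]
and let $D$ be the $N\times(q+1)$ matrix with rows $D_j^\top$. Then
\begin{equation}\label{eq:reduced}
u_l=D\theta_l+\xi_l\in\R^N,\qquad \textstyle\sum_jD_j=e_1,\qquad \widehat\beta_l-\beta_l=\one^\top\xi_l .
\end{equation}
For GLS, the $\xi_{jl}$ are proportional to the oracle clusterwise scores of \citet{af}.

\begin{definition}
The joint leverage of $k$ clusters is
\[
\rho(k)=\max\Big\{\sum_{j\in J}z_j^2:\ |J|\le k,\ z\in\col(D),\ \|z\|_2=1\Big\}.
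\]
We write $h=\rho(1)$.
\end{definition}

If $P$ is the orthogonal projector onto $\col(D)$, then $h=\max_jP_{jj}$ and $\rho(k)\le kh$. These are leverages of the score-weighted design $D$, not of $X$.

Throughout, $B\ge2$ and $0<\alpha<1$ satisfy $\alpha B\ge1$, and $\alpha_B=\lfloor\alpha B\rfloor/B$. We set $s_1=\one$ and draw $s_2,\dots,s_B$ uniformly from $\{-1,1\}^N$, independently of each other and of the data. The symbol $\circ$ is the entrywise product, $0/0=0$, and $c/0=\infty$ for $c>0$. Proofs are in the supplementary materials.

\section{Multivariate half-sample procedure}

\begin{definition}\label{def:rule}
A half-sample rule consists of a family of \emph{admissible} sets $I\subseteq\{1,\dots,N\}$, determined by the design and closed under complements, and statistics $\widehat\beta_l(I;y_l)$ and $\widehat\sigma_l(I;y_l)\ge0$ for each admissible $I$. These use only the clusters in $I$ and satisfy, for all $y$ and $\theta$,
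\[
\widehat\beta_l(I;\pm y+X_l\theta)=\pm\widehat\beta_l(I;y)+e_1^\top\theta,\qquad
\widehat\sigma_l(I;\pm y+X_l\theta)=\widehat\sigma_l(I;y).
\]
\end{definition}

Least squares with its standard error is such a rule. So is a mixed model fitted by maximum likelihood or REML, since the variance component estimates are even and translation invariant \citep{kh}.

For $b\ge2$, let $I_b=\{j:s_{bj}=1\}$. If $I_b$ is admissible, define
\begin{gather*}
\bar\beta_{bl}=\frac{\widehat\beta_l(I_b)+\widehat\beta_l(I_b^c)}2,\qquad
\Delta_{bl}=\frac{\widehat\beta_l(I_b)-\widehat\beta_l(I_b^c)}2,\\
\widehat\sigma_{bl}^2=\widehat\sigma_l(I_b)^2+\widehat\sigma_l(I_b^c)^2,\qquad
T_b=\max_l\frac{|\Delta_{bl}|}{\widehat\sigma_{bl}}.
\end{gather*}
Otherwise set $T_b=\infty$. Let $\kappa$ be the $\lfloor\alpha B\rfloor$th largest of $T_2,\dots,T_B$. The confidence set for $\beta_l$ is
\begin{equation}\label{eq:C}
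C_l=\bigcup_{b:\ I_b\text{ admissible}}\big[\bar\beta_{bl}-\kappa\widehat\sigma_{bl},\ \bar\beta_{bl}+\kappa\widehat\sigma_{bl}\big],
\end{equation}
with $C_l=\R$ if $\kappa=\infty$. One may report its convex hull as an interval. Theorems~\ref{thm:exact} and~\ref{thm:oracle} hold for the hull as well.

\begin{theorem}\label{thm:exact}
Under model~\eqref{eq:model} and Assumption~\ref{ass:sym}, for every half-sample rule and all $N$, $M$ and $B$,
\[
\Pr(\beta_l\in C_l\text{ for all }l)\ge1-\alpha_B .
\]
In particular, rejecting $H_{0l}:\beta_l=\beta_l^0$ when $\beta_l^0\notin C_l$ controls the FWER in the strong sense.
\end{theorem}

\begin{remark}
The proof uses no property of the maximum. Any measurable combining function, applied to any subset of outcomes, gives a valid joint confidence region in the same way. This supplies local tests for closed testing.
\end{remark}

For the analysis of length we use a rule that stays as close as possible to the full-sample estimator.

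\begin{definition}\label{def:cal}
In the setting of~\eqref{eq:reduced}, the \emph{calibrated rule} chooses weights $(\omega_j)_{j\in I}$ that solve the linear program
\[
\text{minimize }\max_{j\in I}|\omega_j-1|\quad\text{subject to}\quad\sum_{j\in I}\omega_jD_j=\tfrac12e_1 .
\]
Ties are broken using the design only. The set $I$ is admissible if the programs for $I$ and $I^c$ are both feasible. We put $\widehat\beta_l(I)=2\sum_{j\in I}\omega_ju_{jl}$, and let $\widehat\sigma_l(I)^2$ be the residual sum of squares from regressing $(u_{jl})_{j\in I}$ on $(D_j)_{j\in I}$.
\end{definition}

By~\eqref{eq:reduced}, this is a half-sample rule. The $2(B-1)$ linear programs do not involve the responses and are shared by all outcomes.

\subsection{Connections with \emph{clip}}

The half-difference $\Delta_{bl}$ is a sign-flipped score whose weights have been adjusted to remove the mean exactly. The scale $\widehat\sigma_{bl}$ is recomputed for each split. \emph{Clip} instead flips null-restricted residuals, and estimates one scale per outcome from the unflipped data. With many outcomes, this treats the observed and flipped maxima differently.

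To state the consequence, take $n_j=1$, $W=I$ and $\beta_l^0=0$. Let $H$ project onto $\col(Z)$, and put $A=(I-H)x$ and $\zeta_l=A\circ(I-H)y_l$. The statistics of \citet{af} are
\[
\widehat S_{bl}=\frac{\|A\|_2}{\|(I-H)(s_b\circ A)\|_2}\cdot\frac{s_b^\top\zeta_l}{\|\zeta_l\|_2}.
\]
The $p$-value is $B^{-1}\#\{b:\max_l|\widehat S_{bl}|\ge\max_l|\widehat S_{1l}|\}$.

\begin{proposition}\label{prop:clip}
Consider two groups of size $N/2$, with $x_j=\pm1$ and $Z=\one$. Let all $\beta_l=0$. Let the errors be independent $N(0,1)$ variables in the first group and zero in the second. If $B$ is fixed and $M=\lceil\exp(N^\vartheta)\rceil$ with $1/2<\vartheta<1$, the rejection probability of \emph{clip} tends to one.
\end{proposition}

This example has independent Gaussian outcomes, one nuisance parameter and $h=2/N$. The sets~\eqref{eq:C} are valid in it, and Corollary~\ref{cor:free} below shows that they can also match the oracle.

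\section{Interval lengths and convergence rates}

In this section the design is common to all outcomes and $C_l$ is computed with the calibrated rule.

\subsection{Comparison with the oracle}

Let $V_l=\|\xi_l\|_2$ and $t_l=\xi_l/V_l$. The oracle knows the errors. It computes $T_b^\ast=\max_l|s_b^\top t_l|$, takes the $\lfloor\alpha B\rfloor$th largest value $\kappa^\ast$ among $T_2^\ast,\dots,T_B^\ast$, and reports
\[
\widehat\beta_l\pm\kappa^\ast V_l,\qquad l=1,\dots,M.
\]
These intervals have simultaneous coverage at least $1-\alpha_B$. Under the complete null they give the studentized max-$T$ test with known nuisance coefficients.

We measure multiplicity by
\[
w=\E_s\max_l|s^\top t_l|,
\]
where the expectation is over a uniform sign vector $s$, with the data fixed. Always $w^2\le2\log(2M)$. For strongly dependent outcomes, $w$ can stay bounded however large $M$ is.

\begin{theorem}\label{thm:oracle}
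Suppose Assumption~\ref{ass:sym} holds. Let $0<\eta<1$, and put
\[
\ell=\lceil\log(12NB/\eta)\rceil,\qquad r=\max\{\rho(\lceil w^2\rceil),\,h\ell\}.
\]
Outside an event of probability at most $\eta$, the following holds. If $r\le10^{-3}$, then for all $l=1,\dots,M$,
\begin{equation}\label{eq:oracle}
C_l\subseteq\widehat\beta_l\pm\Big\{(1+480r)\,\kappa^\ast+8\sqrt{h\ell}\,w+20\,\ell\sqrt h\Big\}V_l .
\end{equation}
\end{theorem}

The number of outcomes does not appear in~\eqref{eq:oracle}. There is also no condition on tails, variance ratios or correlations. The proof avoids union bounds over outcomes by comparing every error term with the oracle's own max statistic.

\begin{corollary}\label{cor:free}
Suppose Assumption~\ref{ass:sym} holds, $\alpha<1/8$ is fixed, $N,B\to\infty$, and
\begin{equation}\label{eq:cond}
h\log^2(NB)\to0,\qquad \rho(\lceil w^2\rceil)\xrightarrow{p}0 .
\end{equation}
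Then there are $\epsilon_N\to0$ such that, with probability tending to one,
\[
C_l\subseteq\widehat\beta_l\pm(1+\epsilon_N)\kappa^\ast V_l\quad\text{for all }l.
\]
Condition~\eqref{eq:cond} holds for every symmetric error law in each of the following cases.
\begin{enumerate}
\item[(a)] $h=O(1/N)$, $\log^2B=o(N)$ and $\log M=o(N)$.
\item[(b)] $n_j=1$, $W=I$, $x_j=\pm1$, the entries of $Z$ are independent $N(0,1)$ variables, $(q+\log N)\log^2(NB)=o(N)$ and $\log M=o(N)$. Here the design satisfies the condition with probability tending to one.
\item[(c)] $n_j=1$, $W=I$, $Z$ contains the indicators of strata of size $k$, $x_j=\pm1$ is balanced in each stratum, $\log^2(NB)=o(k)$ and $\log M=o(k)$.
\end{enumerate}
\end{corollary}

Thus the procedure rejects every hypothesis that the oracle rejects with a relative margin $\epsilon_N$. Case (a) is the regular setting with a fixed number of nuisance covariates. In case (b), $q$ and $\log M$ can both be of order $N^{0.99}$, so their product need not be small compared with $N$.

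\begin{remark}
Designs and fixed working weights may differ between outcomes. Applying the proof of Theorem~\ref{thm:oracle} to each outcome separately gives~\eqref{eq:oracle} with $w$ replaced by $1$, with $h$ the largest leverage over outcomes, and with $\ell=\lceil\log(12NBM/\eta)\rceil$.
\end{remark}

\subsection{A lower bound for all methods}

Case (c) is more restrictive than case (b). The next result shows that this is not a defect of the procedure. Call a method \emph{valid} if it reports sets with simultaneous coverage at least $1-\alpha$ for all coefficients and all error laws satisfying Assumption~\ref{ass:sym}. It may use the full data and external randomization.

\begin{theorem}\label{thm:lower}
Let $\alpha<1/8$ and let $a$ be the GLS weights. Suppose that $z=Z\gamma_0$ vanishes outside $k$ clusters, and that $a_j^\top z_j\ne0$ for some $j$. Let $\log M\ge8k$. For every valid method there are coefficients, an error law with independent symmetric clusters, and an outcome $m$ such that, with probability at least $1/4$, $w\le\sqrt k+2$ and the set reported for $\beta_m$ has Lebesgue measure at least
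\[
c_\alpha\sqrt{\frac{\log M}{k}}\cdot2\kappa^\ast V_m .
\]
The constant $c_\alpha>0$ depends only on $\alpha$.
\end{theorem}

The design condition implies $\rho(k)=1$, and it holds for a site or stratum effect. For the stratified design in case (c), the threshold is therefore determined. The oracle is attainable when $\log M=o(k)$, and no valid method comes within a constant factor of it when $\log M/k\to\infty$. The reason is that, among many outcomes, some have large errors whose signs imitate a nuisance effect. These cannot be told apart from precisely measured outcomes.

\subsection{Asymmetric errors}

Finite-sample validity is not attainable in a useful way under a mean-zero assumption alone \citep{bs}. Our procedure still has an asymptotic guarantee in that setting.

\begin{proposition}\label{prop:asym}
Let the clusters be independent with mean-zero errors, let $v_l^2=\sum_j\operatorname{Var}(\xi_{jl})\in(0,\infty)$, and fix $B$. Suppose that one of the following holds.
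\begin{enumerate}
\item[(i)] $M$ is fixed, $h\log N\to0$, and $\sum_j\E|\xi_{jl}/v_l|^d\to0$ for some $d>2$ and all $l$.
\item[(ii)] $|\xi_{jl}|\le Kv_l/\sqrt N$ for a fixed $K$, $\log M=o(N^{1/3})$, and $h\log^2(2M)\log N\to0$.
\end{enumerate}
Then $\Pr(\beta_l\in C_l\text{ for all }l)\to1-\alpha_B$.
\end{proposition}

\section{Discussion}

Under clusterwise symmetry, unknown nuisance coefficients need not cost either finite-sample FWER control or first-order power. What limits the comparison with the oracle is the joint leverage of about $w^2$ clusters, rather than the number of outcomes itself.

Several points remain open. Theorem~\ref{thm:lower} treats $\rho(k)=1$ and Corollary~\ref{cor:free} treats $\rho(k)\to0$, so general designs with intermediate joint leverage are not classified. Estimated working weights are covered by Theorem~\ref{thm:exact} but not by Theorem~\ref{thm:oracle}. The constants in~\eqref{eq:oracle} are not optimized, and we have not carried out a numerical study. For small $N$, the union in~\eqref{eq:C} can be noticeably wider than one of its members. Choosing well-balanced splits may reduce this cost.

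\clearpage
\section*{Supplementary materials}
\setcounter{section}{0}
\setcounter{equation}{0}
\renewcommand{\thesection}{S\arabic{section}}
\renewcommand{\theequation}{S\arabic{equation}}
\renewcommand{\thelemma}{S\arabic{lemma}}

\section{Proofs of the results}

We use the following standard facts. Here $s$ is uniform on $\{-1,1\}^N$.
\begin{enumerate}
\item[(F1)] If $f$ is convex and $1$-Lipschitz on $\R^N$ and $Y$ has independent coordinates in $[-c,c]$, then $\log\E e^{\lambda\{f(Y)-\E f(Y)\}}\le2c^2\lambda^2$ for $\lambda\ge0$ \citep[Theorem~6.10 and its proof]{blm}.
\item[(F2)] If $G$ is convex and increasing and $\mathcal Z\subset\R^N$ is bounded, then $\E G(\sup_{z\in\mathcal Z}\sum_js_j|z_j|)\le\E G(\sup_{z\in\mathcal Z}s^\top z)$ \citep[proof of Theorem~4.12]{lt}.
\item[(F3)] For symmetric $d\times d$ matrices $A_j$, $\Pr(\|\sum_js_jA_j\|_{\rm op}\ge x)\le2d\exp\{-x^2/(2\|\sum_jA_j^2\|_{\rm op})\}$ \citep[Theorem~4.1]{tropp}.
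\item[(F4)] In any normed space, $\E\|\sum_js_jx_j\|^2\le2(\E\|\sum_js_jx_j\|)^2$ \citep{lo}.
\end{enumerate}

\subsection{Proof of Theorem~\ref{thm:exact}}

For an error array $E$ and an admissible set $I$, let
\[
\Psi(E,I)=\max_l\frac{|\widehat\beta_l(I;\varepsilon_l)+\widehat\beta_l(I^c;\varepsilon_l)|}{2\{\widehat\sigma_l(I;\varepsilon_l)^2+\widehat\sigma_l(I^c;\varepsilon_l)^2\}^{1/2}},
\]
and put $\Psi(E,I)=\infty$ for other $I$. Write $sE$ for the array flipped by $s$. By Definition~\ref{def:rule}, for admissible $I_b$,
\begin{equation}\label{eq:two}
\Psi(E,I_b)=\max_l\frac{|\bar\beta_{bl}-\beta_l|}{\widehat\sigma_{bl}},\qquad \Psi(s_bE,I_b)=T_b .
\end{equation}
The second identity holds because $s_b$ leaves the errors in $I_b$ unchanged and negates all errors in $I_b^c$. It also holds for inadmissible $I_b$, where both sides are infinite.

Let $I_{bc}=\{j:s_{bj}=s_{cj}\}$ and $R_b=\min_{c\ne b}\Psi(s_bE,I_{bc})$. By Assumption~\ref{ass:sym}, we may write $E=s_0E^\circ$, where $E^\circ$ is a copy of $E$, $s_0$ is uniform, and both are independent of each other and of the $s_b$. The vectors $g_b=s_b\circ s_0$, $b=1,\dots,B$, are independent and uniform. Moreover $s_bE=g_bE^\circ$ and $I_{bc}=\{j:g_{bj}=g_{cj}\}$. Hence $R_1,\dots,R_B$ are exchangeable.

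For $b\ge2$, taking $c=1$ gives $R_b\le T_b$. If $R_1>\kappa$, then at least $B-\lfloor\alpha B\rfloor$ of the $R_b$ are strictly smaller than $R_1$. At most $\lfloor\alpha B\rfloor$ indices can have this property, so $\Pr(R_1>\kappa)\le\alpha_B$. If $R_1\le\kappa<\infty$, then by~\eqref{eq:two} some admissible split has $|\bar\beta_{bl}-\beta_l|\le\kappa\widehat\sigma_{bl}$ for all $l$. If $\kappa=\infty$, coverage is automatic. \qed

\subsection{Proof of Proposition~\ref{prop:clip}}

Put $m=N/2$. The first-group errors of one outcome, divided by their norm, form a uniform unit vector $\phi\in\R^m$. These vectors are independent across outcomes. Let $o=\one/\sqrt m$. Since $A=x$, direct calculation gives
\[
\widehat S_{1l}^2=\frac{m\langle\phi,o\rangle^2}{1-\langle\phi,o\rangle^2/2}.
\]
For $b\ge2$, let $f=s_b\circ x$, let $\bar f$ be its mean, and let $\bar f_+$ be its mean over the first group. Let $o'$ be the normalized restriction of $f-\bar f\one$ to that group. Then
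\[
\widehat S_{bl}^2=\frac{m\chi\langle\phi,o'\rangle^2}{1-\langle\phi,o\rangle^2/2},\qquad
\chi=\frac{1-2\bar f\bar f_++\bar f^2}{1-\bar f^2}.
\]
Since $\bar f$ and $\bar f_+$ are $O_p(N^{-1/2})$, we have $\chi=1+O_p(1/N)$ and $\langle o,o'\rangle^2=O_p(1/N)$.

Define $y$ by $(1-y)^{m/2}=1/(MN)$, so that $y\sim4N^{\vartheta-1}\to0$. The event $\widehat S_{bl}^2>my$ is
\[
\chi\langle\phi,o'\rangle^2+(y/2)\langle\phi,o\rangle^2>y .
\]
This quadratic form has rank at most two. Its largest eigenvalue satisfies
\[
\mu\le\chi+\frac{\langle o,o'\rangle^2\chi y/2}{\chi-y/2}=1+O_p(1/N).
\]
The squared norm of a two-dimensional projection of $\phi$ has the $\mathrm{Beta}(1,(m-2)/2)$ law. Given $s_b$, the event therefore has probability at most $(1-y/\mu)^{(m-2)/2}=O_p\{1/(MN)\}$. By a union bound, $\max_{b\ge2}\max_l\widehat S_{bl}^2\le my$ with probability tending to one.

The event $\widehat S_{1l}^2>my$ is $\langle\phi,o\rangle^2>y'$, where $y'=y/(1+y/2)$. For $m\ge3$, the $\mathrm{Beta}(1/2,(m-1)/2)$ density at $u$ is at least $(1-u)^{(m-3)/2}/2$. The event thus has probability at least $(1-y')^{m/2}/m$. Since $1-y'\ge(1-y)(1+y^2/2)$, the expected number of such outcomes is at least
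\[
(1+y^2/2)^{m/2}/(Nm).
\]
This diverges because $my^2\asymp N^{2\vartheta-1}$. By independence, $\max_l\widehat S_{1l}^2>my$ with probability tending to one. The $p$-value is then $1/B\le\alpha$. \qed

\subsection{Three lemmas}

In Lemmas~\ref{lem:contr} and~\ref{lem:proj}, $t_1,\dots,t_M$ are fixed vectors in the Euclidean unit ball and $w=\E\max_l|s^\top t_l|$.

\begin{lemma}\label{lem:contr}
For fixed $\delta\in\R^N$, let $Q_\delta=\max_l|\delta^\top(s\circ t_l)|$. For $\lambda\ge0$ and $x>0$,
\[
\E e^{\lambda Q_\delta}\le\exp\big(\lambda\|\delta\|_\infty w+2\lambda^2\|\delta\|_\infty^2\big),\qquad
\Pr\big\{Q_\delta>\|\delta\|_\infty(w+\sqrt{8x})\big\}\le e^{-x}.
\]
\end{lemma}

\begin{proof}
The function $\delta\mapsto\E e^{\lambda Q_\delta}$ is convex, so its maximum over a cube $[-c,c]^N$ is attained at a vertex. At a vertex, $Q_\delta$ has the law of $c\max_l|s^\top t_l|$. Apply (F1), and then Chernoff's bound.
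\end{proof}

The next lemma shows that random halves can be calibrated with weights close to one. Let $U$ be a matrix whose columns form an orthonormal basis of $\col(D)$, and let $U_j^\top$ be its rows.

\begin{lemma}\label{lem:cal}
Let $\ell>0$ satisfy $h\ell\le1/8$, and let $I=\{j:s_j=1\}$. With probability at least $1-8Ne^{-\ell}$, the following hold.
\begin{enumerate}
\item[(i)] $I$ is admissible, and the weights $\omega\in\R^N$ of the two halves satisfy $\|\omega-\one\|_\infty\le\sqrt{8h\ell}$.
\item[(ii)] The projector $P_s$ onto $\col(D,\operatorname{diag}(s)D)$ satisfies, for all $t\in\R^N$,
\[
\|P_st\|_2^2\le2\|Pt\|_2^2+2\|P(s\circ t)\|_2^2 .
\]
\end{enumerate}
\end{lemma}

\begin{proof}
Put $\epsilon=\sqrt{2h\ell}\le1/2$ and $\mathcal Z=\{z\in\col(D):\|z\|_1\le1\}$. Each $(Ps)_j$ is sub-Gaussian with variance proxy $P_{jj}\le h$. Hence $\E e^{\lambda\|Ps\|_\infty}\le2Ne^{\lambda^2h/2}$ for $\lambda\ge0$. For $z\in\mathcal Z$, we have $s^\top z=(Ps)^\top z\le\|Ps\|_\infty$. By (F2), the same exponential moment bound holds for $\sup_{\mathcal Z}\sum_js_j|z_j|$, and also with $-s$ in place of $s$. Chernoff's bound shows that, with probability at least $1-6Ne^{-\ell}$,
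\[
|s^\top z|\le\epsilon\|z\|_1,\qquad \Big|\sum_js_j|z_j|\Big|\le\epsilon\|z\|_1\qquad\text{for all }z\in\col(D).
\]
The second inequality gives $\|z_I\|_1\ge\|z\|_1/4$, where $z_I$ is the restriction of $z$ to $I$. Therefore $z_I\mapsto-s^\top z/2$ is a well-defined linear functional on $\{z_I:z\in\col(D)\}$, bounded in absolute value by $2\epsilon\|z_I\|_1$. By the Hahn--Banach theorem there is $\delta\in\R^I$ with $\|\delta\|_\infty\le2\epsilon$ and $\delta^\top z_I=-s^\top z/2$. This says that
\[
\sum_{j\in I}(1+\delta_j)z_j=\frac12\sum_{j=1}^Nz_j\qquad\text{for all }z\in\col(D),
\]
which is the constraint in Definition~\ref{def:cal}. The same argument applies to $I^c$. This proves (i).

For (ii), let $\Gamma=\sum_js_jU_jU_j^\top$. Since $\sum_j(U_jU_j^\top)^2\preceq hI$, (F3) gives
\[
\Pr(\|\Gamma\|_{\rm op}>1/2)\le2Ne^{-1/(8h)}\le2Ne^{-\ell}.
\]
Outside this event, the Gram matrices $(I\pm\Gamma)/2$ of the two halves of $U$ have eigenvalues at least $1/4$. The projector $P_s$ acts separately on the two halves. Hence
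\[
\|P_st\|_2^2\le4\Big\|\sum_{j\in I}U_jt_j\Big\|_2^2+4\Big\|\sum_{j\notin I}U_jt_j\Big\|_2^2
=2\|U^\top t\|_2^2+2\|U^\top(s\circ t)\|_2^2 .\qedhere
\]
\end{proof}

The last lemma shows that no outcome loses much of its variance to the fitted mean, unless the oracle's max statistic is itself large.

\begin{lemma}\label{lem:proj}
Let $\ell\ge\log(2N)$ be an integer, and suppose that $r=\max\{\rho(\lceil w^2\rceil),h\ell\}<1$. Then
\[
\Pr\Big\{\max_l\|P(s\circ t_l)\|_2^2>120r\Big\}\le2e^{-\ell}.
\]
\end{lemma}

\begin{proof}
Let $k=\max(\lceil w^2\rceil,\ell)$. Then $\rho(k)\le r<1$, so $k<N$. Write $\Xi=\max_l\|P(s\circ t_l)\|_2$, and let $g\sim N(0,I_N)$ be independent of $s$. For any fixed vector $t$, $e^{\lambda^2\|Pt\|_2^2/2}=\E_ge^{\lambda(Pg)^\top t}$. Therefore, for $\lambda>0$,
\begin{equation}\label{eq:lin}
e^{\lambda^2\Xi^2/2}\le\E_g\exp\Big\{\lambda\max_l|(Pg)^\top(s\circ t_l)|\Big\}.
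\end{equation}

Fix $g$. Write $Pg=p'+p''$, where $p'$ keeps the $k$ entries of largest absolute value, and put $Y=\|p'\|_2$. Then $|p'^\top(s\circ t_l)|\le Y$ for all $l$, and $\|p''\|_\infty\le Y/\sqrt k$. Apply Lemma~\ref{lem:contr} to $p''$ and use $w\le\sqrt k$. This gives
\[
\E_s\exp\Big\{\lambda\max_l|(Pg)^\top(s\circ t_l)|\Big\}
\le\exp\Big(2\lambda Y+\frac{2\lambda^2Y^2}k\Big)
\le\exp\Big(k+\frac{3\lambda^2Y^2}k\Big).
\]
With $\lambda^2=k/(24r)$, inequality~\eqref{eq:lin} yields
\[
\E_se^{k\Xi^2/(48r)}\le e^k\,\E_ge^{Y^2/(8r)}.
\]

As a function of $g$, $Y=\max_{|J|=k}\|(Pg)_J\|_2$ is $\sqrt{\rho(k)}$-Lipschitz. Its mean satisfies
\[
\E Y\le\sqrt k\,\E\|Pg\|_\infty\le\sqrt{2kh\log(2N)}\le\sqrt{2kr}.
\]
Gaussian concentration gives $\Pr(Y-\E Y>x)\le e^{-x^2/(2r)}$, and hence $\E e^{(Y-\E Y)_+^2/(4r)}\le2$. Since $Y^2\le4kr+2(Y-\E Y)_+^2$, we obtain $\E e^{Y^2/(8r)}\le2e^{k/2}$. Thus $\E e^{k\Xi^2/(48r)}\le2e^{3k/2}$. Markov's inequality gives $\Pr(\Xi^2>120r)\le2e^{-k}\le2e^{-\ell}$.
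\end{proof}

\subsection{Proof of Theorem~\ref{thm:oracle}}

By Assumption~\ref{ass:sym}, write $\xi_l=s_0\circ\xi_l^\circ$ for all $l$, where $s_0$ is uniform and independent of $\xi^\circ$ and of the splits. Condition on $\xi^\circ$. This fixes $V_l$, $w$ and $r$, and $t_l=s_0\circ t_l^\circ$ for fixed vectors $t_l^\circ$ in the unit ball. We may assume $r\le10^{-3}$.

For an admissible split, let $\omega_b$ be its weight vector and $\delta_b=\omega_b-\one$. By~\eqref{eq:reduced} and the calibration constraints,
\begin{equation}\label{eq:ident}
\bar\beta_{bl}-\widehat\beta_l=\delta_b^\top\xi_l,\qquad
\Delta_{bl}=s_b^\top\xi_l+(\delta_b\circ s_b)^\top\xi_l,\qquad
\widehat\sigma_{bl}^2=V_l^2-\|P_{s_b}\xi_l\|_2^2 .
\end{equation}

The conclusions of Lemma~\ref{lem:cal} hold for all $b\ge2$, except with probability $8N(B-1)e^{-\ell}$. This event depends only on the splits, and we condition on splits for which it holds. The $\delta_b$ are then fixed, while $s_0$ is still uniform. By Lemma~\ref{lem:contr}, except with probability $2(B-1)e^{-\ell}$,
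\[
\max_{b\ge2}\max_l\max\big\{|\delta_b^\top t_l|,\ |(\delta_b\circ s_b)^\top t_l|\big\}\le\pi,
\qquad\text{where }\pi=\sqrt{8h\ell}\,(w+\sqrt{8\ell}).
\]
Each $s_b\circ s_0$ is uniform. By Lemma~\ref{lem:proj}, except with probability $2Be^{-\ell}$, we have $\|P(s_b\circ t_l)\|_2^2\le120r$ for all $l$ and all $b\ge1$. Lemma~\ref{lem:cal}(ii) then gives
\[
(1-480r)V_l^2\le\widehat\sigma_{bl}^2\le V_l^2\qquad\text{for all }l\text{ and all }b\ge2.
\]
The exceptional probabilities sum to at most $12NBe^{-\ell}\le\eta$.

Since $(1-x)^{-1/2}\le1+x$ for $0\le x\le1/2$, \eqref{eq:ident} gives $T_b\le(1+480r)(T_b^\ast+\pi)$ for every $b\ge2$. Outcomes with $V_l=0$ contribute zero to both sides. Order statistics are monotone, so $\kappa\le(1+480r)(\kappa^\ast+\pi)$. Every point of $C_l$ lies within $(\pi+\kappa)V_l$ of $\widehat\beta_l$. Finally,
\[
\pi+\kappa\le(1+480r)\kappa^\ast+2.48\,\pi\le(1+480r)\kappa^\ast+8\sqrt{h\ell}\,w+20\,\ell\sqrt h .
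\]
Averaging over $\xi^\circ$ completes the proof. \qed

\subsection{Proof of Corollary~\ref{cor:free}}

Apply Theorem~\ref{thm:oracle} with $\eta=1/N$. Under~\eqref{eq:cond}, the factor in braces in~\eqref{eq:oracle} is $(1+o_p(1))\kappa^\ast+o(1)w+o(1)$. If all $V_l=0$, the conclusion is immediate. Otherwise (F4) gives $w\ge1/\sqrt2$. By (F4) and the Paley--Zygmund inequality, each $T_b^\ast$ is at least $w/2$ with conditional probability at least $1/8$. Given the data, the $T_b^\ast$ are independent. Since $\alpha<1/8$ and $B\to\infty$, we have $\kappa^\ast\ge w/2$ with probability tending to one. This proves the first claim.

For the three cases, recall that $w^2\le2\log(2M)$. Case (a) follows from $\rho(k)\le kh$. In case (c), $a=x/N$, and $\col(D)$ is spanned by $\one$ and the restrictions of $x$ to the strata. These vectors are orthogonal, so $h=1/N+1/k$, and the same bound applies.

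In case (b), $a$ is proportional to $x-Hx$, where $H$ is a uniformly random projector of rank $q$. We have $\|Hx\|_2^2=x^\top Hx=O_p(q)$. The component of $Hx$ orthogonal to $x$ has a uniform direction in $x^\perp$. Hence
\[
\|Hx\|_\infty=O_p\big\{q/N+(q\log N/N)^{1/2}\big\}=o_p(1).
\]
With probability tending to one, the $|a_j|$ are thus within a factor two of each other. As $D=\operatorname{diag}(a)X$,
\[
\rho(k)\le4\max_{|J|=k}\|X_J\|_{\rm op}^2/\lambda_{\min}(X^\top X).
\]
Since $q=o(N)$, we have $\|X^\top X/N-I\|_{\rm op}=o_p(1)$. Also, $\|X_J\|_{\rm op}\le2\sqrt k+\sqrt q+u$ except with probability $e^{-u^2/2}$ \citep[Theorem~II.13]{ds}. Take $u^2=6k\log(eN/k)$ and sum over $J$ and $k$. With probability tending to one,
\[
\rho(k)\le C\{q+k\log(eN/k)\}/N\qquad\text{for all }1\le k\le N,
\]
where $C$ is absolute. This gives~\eqref{eq:cond}. \qed

\subsection{Proof of Theorem~\ref{thm:lower}}

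Let $J$ be a set of $k$ clusters outside which $z$ vanishes. Put $v^2=a^\top W^{-1}a=[(X^\top WX)^{-1}]_{11}$. Let $g_l\sim N(0,W^{-1})$ and uniform signs $s'_{jl}$ all be independent, and fix a large constant $A$.

Under $\mathsf P_0$, the errors are $\varepsilon_{jl}=As'_{jl}z_j+g_{jl}$, and the $\theta_l$ are drawn independently from $N(0,\nu^2I)$. Under $\mathsf P_m$, only outcome $m$ is changed: its errors are $g_m$, and $A\gamma_0$ is added to $\gamma_m$. All these error laws have independent symmetric clusters.

Call outcome $m$ \emph{masked} if $s'_{jm}=1$ for all $j\in J$. The law of the data under $\mathsf P_m$ equals their law under $\mathsf P_0$, given that $m$ is masked. The number $K$ of masked outcomes is binomial with mean $\mu=2^{-k}M$.

Let $\Lambda_m$ be the measure of the set reported for $\beta_m$, and put $R=\sqrt{\log M}/4$. Write $\bar\Phi$ for the standard normal tail. The bound $\bar\Phi(x)\ge e^{-x^2}/4$ for $x\ge0$ and the condition $\log M\ge8k$ give $\mu\bar\Phi(2R)\ge32$. In particular, $\mu\ge64$.

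Suppose that $\mathsf P_m(\Lambda_m\le2Rv)\ge1/2$ for every $m$. Let $G\le K$ count the masked outcomes with $\Lambda_m\le2Rv$. Then
\[
\mu/2\le\E_0G\le\mu/8+\mu\,\mathsf P_0(G\ge\mu/8)+\E_0|K-\mu| .
\]
Since $\E_0|K-\mu|\le\sqrt\mu\le\mu/8$, we get $\mathsf P_0(G\ge\mu/8)\ge1/4$.

Now condition on the data, the signs $s'$ and any external randomization. Under $\mathsf P_0$, the $\theta_l$ are then independent Gaussian vectors with covariance $(X^\top WX+\nu^{-2}I)^{-1}$. Choose $\nu$ so large that the conditional standard deviation of $\beta_l$ is at least $v/2$. A set of measure at most $2Rv$ contains $\beta_l$ with conditional probability at most $1-2\bar\Phi(2R)$. On $\{G\ge\mu/8\}$, the conditional simultaneous coverage is therefore at most $\exp\{-\mu\bar\Phi(2R)/4\}\le1/2$. The overall miscoverage is at least $1/8>\alpha$, a contradiction. Hence for some $m$, and some fixed coefficients, $\Lambda_m>2Rv$ with probability above $1/2$ under the error law of $\mathsf P_m$.

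It remains to bound the oracle under this error law. As $A\to\infty$, each $t_l$ with $l\ne m$ tends to a unit vector supported on $J$. Choose $A$ so that $\max_{l\ne m}\|t_l\|_1\le\sqrt k+1$ except with probability $1/12$. This choice does not depend on $m$. On this event,
\[
w\le\sqrt k+2,\qquad T_b^\ast\le\max(\sqrt k+1,|s_b^\top t_m|).
\]
By Hoeffding's and Markov's inequalities, at least $\lfloor\alpha B\rfloor$ of the values $|s_b^\top t_m|$, $b\ge2$, exceed $x$ with probability at most $(4/\alpha)e^{-x^2/2}$. This equals $1/12$ for $x_\alpha=\sqrt{2\log(48/\alpha)}$. Finally, $\E V_m^2=v^2$, so $V_m^2\le12v^2$ except with probability $1/12$. Thus, with probability at least $3/4$, both $w\le\sqrt k+2$ and
\[
\kappa^\ast V_m\le\sqrt{12}\,(2+x_\alpha)\sqrt k\,v .
\]
The theorem follows with $c_\alpha=1/\{4\sqrt{12}\,(2+x_\alpha)\}$. \qed

\subsection{Proof of Proposition~\ref{prop:asym}}

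Put $L=\log(2M)$ and $G_{bl}=s_b^\top\xi_l/v_l$ for $b=1,\dots,B$. Apply Lemma~\ref{lem:cal} with $\ell=2\log N$. With probability tending to one, all splits are admissible, $\|\delta_b\|_\infty=O(\sqrt{h\log N})$, and the diagonal entries of each $P_{s_b}$ are at most $4h$. Condition on such splits. Then $\E\|P_{s_b}\xi_l\|_2^2\le4hv_l^2$. We claim that, uniformly in $b\ge2$ and $l$,
\begin{equation}\label{eq:close}
\frac{\bar\beta_{bl}-\beta_l}{\widehat\sigma_{bl}}=G_{1l}+o_p(L^{-1/2}),\qquad
\frac{\Delta_{bl}}{\widehat\sigma_{bl}}=G_{bl}+o_p(L^{-1/2}).
\end{equation}
In case (i), the Lyapunov condition gives $V_l^2/v_l^2\to1$ in probability, and \eqref{eq:close} follows from~\eqref{eq:ident} and Markov's inequality. In case (ii), Hoeffding's inequality, (F1) and a union bound give, uniformly in $b$ and $l$,
\begin{gather*}
|G_{bl}|=O_p(\sqrt L),\qquad
\frac{|\delta_b^\top\xi_l|+|(\delta_b\circ s_b)^\top\xi_l|}{v_l}=O_p\big(\sqrt{hL\log N}\big),\\
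\frac{V_l^2}{v_l^2}=1+O_p\big(\sqrt{L/N}\big),\qquad
\frac{\|P_{s_b}\xi_l\|_2^2}{v_l^2}=O_p(h+L/N).
\end{gather*}
With~\eqref{eq:ident} and the assumed rates, these imply~\eqref{eq:close}.

Unconditionally, $(G_{bl})$ is a sum of $N$ independent centered vectors. Its covariance is $I_B\otimes\Sigma_N$, where $\Sigma_N$ is a correlation matrix. Its Kolmogorov distance over rectangles from the matching Gaussian law tends to zero. In case (i), this follows from Lyapunov's theorem along subsequences on which $\Sigma_N$ converges. In case (ii), it follows from \citet[Theorem~1]{cckk26}. That theorem gives this convergence for sums of $N$ independent centered vectors in $\R^p$, with entries bounded by a fixed multiple of $N^{-1/2}$ and unit coordinate variances of the sum, whenever $\log p=o(N^{1/3})$.

Let $\Phi_N$ be the distribution function of $\|Y\|_\infty$ for $Y\sim N(0,\Sigma_N)$. It is $O(\sqrt L)$-Lipschitz by the inequality of \citet{nazarov}. Define $T_1=\max_l\min_{b\ge2}|\bar\beta_{bl}-\beta_l|/\widehat\sigma_{bl}$. By~\eqref{eq:close} and the Gaussian approximation, $\Phi_N(T_1),\dots,\Phi_N(T_B)$ converge jointly to independent uniform variables. Up to an event of vanishing probability, simultaneous coverage fails exactly when $T_1>\kappa$. The limit has no ties, so the probability of this event tends to $\alpha_B$. \qed

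\end{document}
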